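# Phase Locking of Very Nonidentical Spin Torque Nanooscillators Beyond the Adler Equation: Exact Region for a Pair and Sharp Bandwidth for a Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutual phase locking of spin-torque nanooscillators with spin-wave coupling is studied in the Slavin–Tiberkevich model without eliminating the amplitudes. For two oscillators we obtain the exact locking region at arbitrary nonidentity, coupling and nonisochronism. It differs from the prediction of the generalized Adler equation at leading order. For chains and trees we prove a stability criterion whose constants depend neither on the number of oscillators nor on the size of the nonlinear frequency shift. Consider a weakly coupled chain of any length, with effective coupling $K$ and phase lag $0<|\gamma|<\pi/4$. We show that it has a stable locked state whenever its frequency spread is below $2K|\sin\gamma|(\cos\gamma-|\sin\gamma|)$, and that this constant cannot be increased.

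## I INTRODUCTION

A spin-polarized current can compensate the damping of a ferromagnetic layer and sustain microwave precession [1,2]. The resulting spin-torque nanooscillators (STNOs) are small and widely tunable, but each emits little power [3]. The usual remedy is to lock several of them together. This has been achieved for pairs of nanocontacts [4] and for long chains of spin Hall oscillators [5]. Fabricated oscillators are never identical, so one needs to know how much nonidentity a locked state tolerates.

Safin, Udalov and Kapranov [6] studied this question for two contacts in the Slavin–Tiberkevich model [3]. They expressed the amplitudes through the phase difference to first order and obtained a generalized Adler equation,

$$\dot\psi=\Delta\omega-\mathcal F(\psi).\tag{1}$$

They computed its locking region numerically and left the dynamics of longer chains open.

Equation (1) requires the amplitudes to relax faster than the phases. In an STNO the phase coupling is multiplied by a large nonisochronism parameter $\nu$. The ratio $\varepsilon$ of coupling to amplitude relaxation rate must therefore satisfy $\nu\varepsilon\ll1$. For the parameters of Fig. 1 of [6], with spacing 300 nm, supercriticality 2 and nonlinear damping coefficient 1, the formulas of that paper give $\varepsilon\approx0.03$ but $\nu\varepsilon\approx9$.

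Exact results that retain the amplitudes are known in special cases. They cover pairs with a symmetry [7,8], and nonidentical isochronous pairs with symmetric real coupling [9]. For larger ensembles, [9] assumes equal frequencies. Locked states of dissimilar lasers have been parametrized by their amplitude ratio [10], a device that we borrow. Strongly nonisochronous STNO pairs have been treated by approximate pendulum-like equations [11].

For chains, much is known about first-order phase models [12–16]. A locked state is stable if all coupling functions have positive slope [15]. Non-odd coupling gives a locking threshold independent of length [13,14]. The locked state of an identical chain with lag below $\pi/4$ is analyzed in [16]. These results do not control the amplitudes when $\nu\varepsilon\gtrsim1$, and simulations of disordered chains show instabilities that the phase model misses [17]. To our knowledge, no locking theorem uniform in both length and nonisochronism has been given.

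The paper is organized as follows. Section II introduces the model. Section III gives the exact locking region of a general pair and compares it with Eq. (1). Section IV proves the uniform stability criterion. Section V derives the locking bandwidth of a chain and proves that it is sharp. Section VI concludes.

## II ANALYTICAL MODEL OF COUPLED SPIN-TORQUE NANOOSCILLATORS

The complex amplitudes of $n$ contacts obey [3,6]

$$\dot c_j=-i(\omega_j+N|c_j|^2)c_j+(\mu_j-g_j|c_j|^2)c_j+\sum_k\Omega_{jk}e^{i\beta_{jk}}c_k .\tag{2}$$

Sums over $k$ run over the neighbours of $j$ in a connected graph, and $\Omega_{jk},\Omega_{kj}>0$ on every link. The coefficient $N$ is the nonlinear frequency shift.

In [6], $\mu_j=\Gamma_G(\zeta_j-1)$ and $g_j=\Gamma_G(\zeta_j+q)$, where $\Gamma_G$ is the linear damping, $q$ the nonlinear damping coefficient and $\zeta_j$ the supercriticality. The quantities $\omega_j,\Omega_{jk},\beta_{jk}$ are explicit functions of the radii and distances. We allow arbitrary values of all parameters, with $\mu_j,g_j>0$.

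Define

$$a_j=\mu_j/g_j,\qquad w_j=\omega_j+Na_j,\qquad \nu_j=N/g_j,\qquad h_j=\sqrt{1+\nu_j^2},$$

$$J_{jk}=\Omega_{jk}\sqrt{a_k/a_j},\qquad K_{jk}=h_jJ_{jk},\qquad \gamma_{jk}=\beta_{jk}-\arctan\nu_j .$$

Here $a_j$ and $w_j$ are the free-running power and frequency. With $c_j=\sqrt{a_j}\,z_j$, Eq. (2) becomes

$$\dot z_j=-iw_jz_j+\mu_j(1+i\nu_j)(1-|z_j|^2)z_j+\sum_kJ_{jk}e^{i\beta_{jk}}z_k .\tag{3}$$

A *locked state* is a nonzero solution $z_j=r_je^{i\phi_j-i\omega t}$, taken up to a common phase. When all $r_j>0$, put

$$X_{jk}=J_{jk}\frac{r_k}{r_j}e^{i(\beta_{jk}+\phi_k-\phi_j)},\qquad \theta_{jk}=\phi_k-\phi_j+\gamma_{jk},\qquad G_j=2\mu_jr_j^2,$$

$$\sigma_{jk}=\mathrm{Re}[(1-i\nu_j)X_{jk}]=h_j|X_{jk}|\cos\theta_{jk}.\tag{4}$$

Equation (3) then reads $i(w_j-\omega)=\mu_j(1+i\nu_j)(1-r_j^2)+\sum_kX_{jk}$. We take its real part, and its imaginary part after multiplication by $1-i\nu_j$. This gives the equivalent system

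$$r_j^2=1+\mu_j^{-1}\sum_k\mathrm{Re}\,X_{jk},\tag{5a}$$

$$w_j-\omega=\sum_kK_{jk}\frac{r_k}{r_j}\sin\theta_{jk}.\tag{5b}$$

Multiplying $z_j$ by $1+\xi_j$, with $\xi_j=x_j+iy_j$, and linearizing gives

$$\dot\xi_j=-G_j(1+i\nu_j)x_j+u_j,\qquad u_j=\sum_kX_{jk}(\xi_k-\xi_j).\tag{6}$$

We call a state *stable* if the zero eigenvalue of the common phase shift is simple and all other eigenvalues have negative real parts. Such a state is orbitally exponentially stable.

The coupling strength and the contrast between neighbours are measured by

$$\varepsilon=\frac1{2\mu}\max_j\sum_kJ_{jk},\qquad L=\max_{j,k\ \text{neighbours}}\frac{h_k}{h_j},\qquad\text{where }\mu=\min_j\mu_j .\tag{7}$$

The number $\varepsilon$ does not depend on $N$, and $1\le L\le\max g_j/g_k$ for every $N$.

We say that a state has *full power* if $|r_j^2-1|\le\frac94\varepsilon$ for all $j$. Put $G=\min_jG_j$. For $\varepsilon\le1/30$, any amplitudes in this range satisfy

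$$\Big|\frac{r_k}{r_j}-1\Big|\le\tfrac52\varepsilon,\qquad \sum_k|X_{jk}|\le\tfrac94\varepsilon\mu\le\tfrac54\varepsilon G.\tag{8}$$

By (8) and Brouwer's theorem, Eq. (5a) then has a full-power solution for any prescribed phases.

## III TWO OSCILLATORS: EXACT PHASE-LOCKING REGION

Let $n=2$, and abbreviate the link indices $12$ and $21$ to $1$ and $2$. Neither amplitude can vanish in a locked state. Put

$$\Delta=w_1-w_2,\qquad \psi=\phi_2-\phi_1,\qquad s=r_2^2/r_1^2,$$

$$M(s)=\frac{J_1}{\mu_1}s^2e^{i\beta_1}-\frac{J_2}{\mu_2}e^{-i\beta_2},\qquad A(s)=K_1se^{i\gamma_1}+K_2e^{-i\gamma_2}.$$

Insert (5a) into $r_2^2=sr_1^2$, and subtract the two equations (5b). The result is

$$\mathrm{Re}(Me^{i\psi})=\sqrt s\,(1-s),\qquad \mathrm{Im}(Ae^{i\psi})=\sqrt s\,\Delta .\tag{9}$$

Conversely, a solution of (9) with $s>0$ defines a locked state exactly when

$$r_1^2=1+(J_1/\mu_1)\sqrt s\cos(\psi+\beta_1)>0 .\tag{10}$$

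The function $E(s)=\mathrm{Re}(M\bar A)$ is a cubic with leading coefficient $J_1^2/\mu_1$. For every complex $v$ one has $Ev=\bar A\,\mathrm{Re}(Mv)+i\bar M\,\mathrm{Im}(Av)$. Hence (9) implies

$$Ee^{i\psi}=\sqrt s\,\big[(1-s)\bar A+i\Delta\bar M\big],\qquad F(s):=E^2-s\big|(1-s)\bar A+i\Delta\bar M\big|^2=0 .\tag{11}$$

The polynomial $F$ has degree six. Each positive root with $E\ne0$ gives exactly one solution of (9).

A positive root with $E=0$ is a multiple root, because both terms of $F$ vanish there to second order. It gives at most two solutions of (9) unless $M=A=0$. That case would require $\beta_1+\beta_2\equiv0$ and $\gamma_1+\gamma_2\equiv\pi$ modulo $2\pi$, which is impossible since $|\arctan\nu_1+\arctan\nu_2|<\pi$.

To decide stability, write $X=X_{12}$, $Y=X_{21}$, $S=X+Y$ and $y=y_2-y_1$. One and two primes denote real and imaginary parts. Equation (6) reduces to

$$\begin{aligned}
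\dot x_1&=-(G_1+X')x_1+X'x_2-X''y,\\
\dot x_2&=Y'x_1-(G_2+Y')x_2+Y''y,\\
\dot y&=(\nu_1G_1+S'')x_1-(\nu_2G_2+S'')x_2-S'y .
\end{aligned}$$

Its characteristic polynomial is $\lambda^3+b_1\lambda^2+b_2\lambda+b_3$, with

$$\begin{aligned}
b_1&=G_1+G_2+2S',\\
b_2&=G_1G_2+G_1\sigma_1+G_2\sigma_2+2G_1Y'+2G_2X'+|S|^2,\\
b_3&=G_1G_2(\sigma_1+\sigma_2)+\mathrm{Re}[(G_2X+G_1Y)\bar S]+(\nu_2G_2-\nu_1G_1)\,\mathrm{Im}(\bar XY).
\end{aligned}\tag{12}$$

The Routh–Hurwitz criterion completes the solution.

**Result 1.** *For arbitrary parameters, the locked states of a pair are given by (9)–(11), and there are at most six of them. A state is stable if and only if $b_1>0$ and $0<b_3<b_1b_2$.*

Inserting the expressions of [6] for $\omega_j,\Omega_j,\beta_j$ gives the locking region in the plane of distance and radii difference with no approximation.

The number six is attained. Take $\mu_j=1$, $N=\Delta=0$, $\beta_j=\pi/2$ and $J_j=J<1/\sqrt8$. Then

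$$F=J^2(s-1)^2\big[J^2(s^2+1)^2-s(s-1)^2\big].$$

The root $s=1$ gives $\psi=0,\pi$. With $v=s+1/s$, the bracket vanishes when $J^2v^2=v-2$, which gives four more positive roots. Condition (10) holds for all of them. Indeed, the right sides of (5a) have ratio $s>0$, and one of them is at least 1.

We now compare Result 1 with Eq. (1) in the regime typical of STNOs. Fix $\mu_j,g_j,\beta_j$ and $\Omega_1/\Omega_2$, with $\sin(\beta_1+\beta_2)\ne0$. Let $\varepsilon\to0$ and $N\varepsilon\to\infty$. Put

$$A_0=A(1),\qquad B=\mu_1^2K_1e^{i\gamma_1}+\mu_2^2K_2e^{-i\gamma_2},\qquad \chi=\lim\arg(B/A_0).$$

Both $A_0$ and $B$ are positive combinations of two directions that remain linearly independent. Hence both have order $N\varepsilon$, and $|\chi|<\pi$.

For every $\psi$, Eq. (5a) has a full-power solution, and (9) gives the corresponding $\Delta$. Put $\varphi=\psi+\arg A_0$. Since $X,Y=O(\varepsilon)$, Eqs. (9) and (12) give, uniformly in $\varphi$,

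$$\begin{aligned}
\Delta&=|A_0|[\sin\varphi+o(1)], & b_3&=4\mu_1\mu_2|A_0|[\cos\varphi+o(1)],\\
b_1&=2(\mu_1+\mu_2)+o(1), & b_1b_2-b_3&=4|B|[\cos(\varphi+\chi)+o(1)].
\end{aligned}\tag{13}$$

The stable values of $\varphi$ therefore tend to the arc on which both cosines are positive.

**Result 2.** *In this limit, the set of values $\Delta/|A_0|$ that admit a stable full-power state converges in Hausdorff distance to $[-1,\cos\chi]$ if $\chi\ge0$, and to $[-\cos\chi,1]$ if $\chi\le0$.*

Elimination of the amplitudes gives Eq. (1) with $\mathcal F=|A_0|[\sin\varphi+o(1)]$, and so predicts the whole interval $[-1,1]$. (We restore here a factor $1/U^0_{1,2}$ missing from Eq. (8) of [6].) Only the fraction $\cos^2(\chi/2)$ of this interval is stable. The new boundary is the oscillatory instability $b_1b_2=b_3$, which a scalar phase equation cannot have.

For $\Omega_1=\Omega_2$ one has $K_1/K_2\to\mu_2/\mu_1$, and the stable fraction is

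$$\cos^2\frac\chi2=\left[1+\Big(\frac{\zeta_1-\zeta_2}{\zeta_1+\zeta_2-2}\Big)^2\cot^2\frac{\beta_1+\beta_2}2\right]^{-1}.\tag{14}$$

This fraction can be arbitrarily small. When it is below $1/2$, even contacts with equal free-running frequencies have no stable full-power state.

Equation (1) also misses stable states. Take $\Omega_1=\Omega_2=\Omega$, $\beta_1+\beta_2=\pi$, $\mu_1>\mu_2$ and $\psi+\beta_1=\pi/4$. Equations (5a) become

$$\sqrt2\,\mu_1r_1(r_1^2-1)=J_1r_2,\qquad \sqrt2\,\mu_2r_2(1-r_2^2)=J_2r_1 .$$

For small $\varepsilon$, the implicit function theorem gives a solution with $r_1=1+O(\varepsilon^2)$ and $0<r_2=O(\varepsilon)$. It does not depend on $N$, and $b_1=2(\mu_1-\mu_2)+O(\varepsilon^2)>0$.

Now let $N\to+\infty$ and put $C=\sqrt2\,N\Omega|c_1c_2|$. Then

$$\nu_1G_1X''=\nu_2G_2Y''=C,\qquad (\nu_2G_2-\nu_1G_1)\,\mathrm{Im}(\bar XY)=2CS'.$$

Hence $b_2=2C+O(1)$ and $b_3=b_1C+O(1)$, so the state is stable. Its detuning follows from $w_j-\omega=Na_j(1-r_j^2)+\sum_k\mathrm{Im}\,X_{jk}$.

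**Result 3.** *For these couplings, small $\varepsilon$ and sufficiently large $N$, a stable locked state with $r_2=O(\varepsilon)$ exists at a detuning $\Delta=-Na_2[1+O(\varepsilon^2)]$.*

This detuning exceeds the width of the Adler tongue by a factor of order $1/\varepsilon$.

## IV TRAJECTORIES NEAR A LOCKED STATE: STABILITY AT ARBITRARY NONISOCHRONISM

The instability in Result 2 occurs when $\sigma_1+\sigma_2>0$ but one of the two terms is negative. This suggests requiring each $\sigma_{jk}$ to be positive. Let the graph be any tree, and consider a full-power state such that, for some $0<\alpha\le1$,

$$\cos\theta_{jk}\ge\alpha\ \text{ for all ordered pairs of neighbours},\qquad L\varepsilon\le\frac{\alpha^2}{30}.\tag{15}$$

We construct a Lyapunov function for (6). Symmetrizing weights on a tree, and the energy of a damped oscillator, are standard tools; see [18] for related stability problems with inertia. The additional step here is a change of phase variables that turns the phase equations into an exact conservation law. Throughout, $\varepsilon_1=\frac54\varepsilon$, so that $\sum_k|X_{jk}|\le\varepsilon_1G$ and $L\varepsilon_1\le\alpha^2/24$.

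*Choice of phase variables.* Consider numbers $\tilde\nu_j$ in the box $|\tilde\nu_j-\nu_j|\le\alpha h_j/20$, and put

$$\tilde h_j=\sqrt{1+\tilde\nu_j^2},\qquad Z_{jk}=(1-i\tilde\nu_j)X_{jk},\qquad t_{jk}=\tan\arg Z_{jk},\qquad \tilde\alpha=\tfrac{19}{21}\alpha .$$

In this box $|\tilde h_j/h_j-1|\le1/20$, and

$$\mathrm{Re}\,Z_{jk}\ge\tfrac{19}{20}\alpha h_j|X_{jk}|\ge\tilde\alpha|Z_{jk}|.$$

In particular $|1+it_{jk}|\le1/\tilde\alpha$. We require

$$G_j(\nu_j-\tilde\nu_j)=\sum_k(t_{kj}-t_{jk})\,\mathrm{Re}\,Z_{jk}.\tag{16}$$

By the formula for a difference of tangents, each summand has modulus at most $|Z_{jk}|/\tilde\alpha$. The right side is therefore bounded by

$$\frac{\tilde h_j\varepsilon_1G}{\tilde\alpha}\le\frac{21}{20}\cdot\frac{21}{19}\cdot\frac{\alpha h_jG}{24}<\frac{\alpha h_jG_j}{20}.$$

Brouwer's theorem gives a solution of (16) in the box, which we now fix. Let $\tilde L$ be the largest ratio $\tilde h_k/\tilde h_j$ between neighbours. Since $\tilde L\le\frac{21}{19}L$ and $(21/19)^3/24<1/16$, we have

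$$\tilde L\varepsilon_1\le\frac{\tilde\alpha^2}{16},\qquad G_j|\nu_j-\tilde\nu_j|\le\frac{\tilde h_jG}{16}.\tag{17}$$

Because the graph is a tree, there are weights $m_j>0$ for which $\kappa_{jk}=m_j\,\mathrm{Re}\,Z_{jk}$ is symmetric. They satisfy

$$\kappa_{jk}\le m_j\tilde h_j|X_{jk}|\le\frac{\kappa_{jk}}{\tilde\alpha},\qquad m_j\tilde h_j^2X_{jk}=\kappa_{jk}(1+i\tilde\nu_j)(1+it_{jk}).\tag{18}$$

Put $\vartheta_j=y_j-\tilde\nu_jx_j$ and $D_{jk}=y_k-y_j$. Multiply (6) by $m_j(1-i\tilde\nu_j)$, take the imaginary part and use (16). This gives

$$m_j\dot\vartheta_j=\sum_k\kappa_{jk}\,(D_{jk}+t_{jk}x_k-t_{kj}x_j).\tag{19}$$

The summand is antisymmetric in $j$ and $k$, so $\sum_jm_j\vartheta_j$ is conserved.

*Lyapunov function.* Define

$$d_j=G_j(\nu_j-\tilde\nu_j)/\tilde h_j^2,\qquad p_j=G_j+\tilde\nu_jd_j-G/2 .$$

By (17), both $|d_j|$ and $|\tilde\nu_jd_j|$ are at most $G/16$. Hence $\frac7{16}G_j\le p_j\le G_j$. Moreover,

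$$\nu_jG_j-(p_j+G/2)\,\tilde\nu_j=d_j .\tag{20}$$

Let $\sum_{jk}$ run over ordered pairs of neighbours. Set $V=V_1+V_2+V_3$, where

$$V_1=\frac G4\sum_jm_j\vartheta_j^2,\qquad V_2=\frac14\sum_{jk}\kappa_{jk}D_{jk}^2,\qquad V_3=\frac12\sum_jp_jm_j\tilde h_j^2x_j^2 .$$

This form is positive definite. With $v_j=G_j|x_j|$, we measure the dissipation by

$$P=\frac G2\sum_{jk}\kappa_{jk}D_{jk}^2,\qquad Q=\sum_jm_j\tilde h_j^2v_j^2 .$$

Differentiating with the help of (19), (6) and (18) gives

$$\begin{aligned}
\dot V_1&=-\frac P2+\frac G2\sum_{jk}\kappa_{jk}(t_{kj}-\tilde\nu_j)x_jD_{jk}+R_1,\\
\dot V_2&=\sum_{jk}\kappa_{jk}\nu_jG_jx_jD_{jk}+R_2,\\
\dot V_3&=-\sum_jp_jG_jm_j\tilde h_j^2x_j^2-\sum_{jk}\kappa_{jk}p_j(\tilde\nu_j+t_{jk})x_jD_{jk}+R_3,
\end{aligned}$$

where

$$\begin{aligned}
R_1&=-\frac G4\sum_{jk}\kappa_{jk}(t_{jk}x_k-t_{kj}x_j)(\tilde\nu_jx_j-\tilde\nu_kx_k),\\
R_2&=-\sum_{jk}\kappa_{jk}D_{jk}\,\mathrm{Im}\,u_j,\\
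R_3&=\sum_{jk}\kappa_{jk}p_j(1-\tilde\nu_jt_{jk})\,x_j(x_k-x_j).
\end{aligned}$$

By (20), the mixed terms that grow with the nonisochronism cancel. What remains is

$$\dot V\le-\frac P2-\frac{7Q}{16}+R_0+R_1+R_2+R_3,\qquad R_0=\sum_{jk}\kappa_{jk}\Big(\frac G2t_{kj}-p_jt_{jk}+d_j\Big)x_jD_{jk}.\tag{21}$$

*Estimates.* Let $H_{jk}=\max(\tilde h_j,\tilde h_k)\ge1$. From (17) and (18),

$$\sum_{jk}\kappa_{jk}H_{jk}v_j^2\le\tilde L\varepsilon_1GQ\le\frac{\tilde\alpha^2GQ}{16}.\tag{22}$$

The bracket in $R_0$ has modulus at most $9G_j/(8\tilde\alpha)$. The Cauchy–Schwarz inequality and (22) give

$$|R_0|\le\frac98\sqrt{\frac{PQ}8}\le\frac{P+Q}5 .$$

Using $|x_j|\le v_j/G$ and the symmetry of $\kappa_{jk}H_{jk}$, we also obtain

$$|R_1|\le\frac{G}{4\tilde\alpha}\sum_{jk}\kappa_{jk}H_{jk}(|x_j|+|x_k|)^2\le\frac Q{16},$$

$$|R_3|\le\frac1{\tilde\alpha G}\sum_{jk}\kappa_{jk}H_{jk}v_j(v_j+v_k)\le\frac Q8 .$$

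For $R_2$, put $\Sigma_j=\sum_k\kappa_{jk}|\xi_k-\xi_j|^2$. The Cauchy–Schwarz inequality and (18) give

$$\Big|\sum_k\kappa_{jk}D_{jk}\Big|^2\le m_j\tilde h_j\varepsilon_1G\,\Sigma_j,\qquad |u_j|^2\le\frac{\varepsilon_1G\,\Sigma_j}{m_j\tilde h_j\tilde\alpha}.$$

By (22), $\sum_j\Sigma_j\le2P/G+Q/(4G)$. Therefore

$$|R_2|\le\frac G{16}\sum_j\Sigma_j\le\frac P8+\frac Q{64}.$$

Substitution into (21) yields

$$\dot V\le-\frac7{40}P-\frac{11}{320}Q .\tag{23}$$

The right side vanishes only on the common phase shift. The hyperplane $\sum_jm_j\vartheta_j=0$ is invariant and complementary to that shift. On it, $V$ is a strict Lyapunov function.

**Result 4.** *On any tree, every full-power locked state that satisfies (15) is stable. No bound is needed on $n$, on $N$, or on the ratios $\mu_j/\mu_k$.*

## V ENSEMBLES OF OSCILLATORS: SHARP LOCKING BANDWIDTH OF A CHAIN

We now consider the open chain proposed in [6], with frequency spread $W=\max_jw_j-\min_jw_j$. Suppose that its couplings satisfy

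$$|K_{jk}/K-1|+|\gamma_{jk}-\gamma|\le\eta$$

for some $K>0$ and $0<|\gamma|<\pi/4$. The relevant bandwidth will be

$$W_*=2K|\sin\gamma|\,(\cos\gamma-|\sin\gamma|).\tag{24}$$

Complex conjugation reverses the sign of $\gamma$, so we take $\gamma>0$ in the derivations.

Assume that for some $\Psi$ with $|\gamma|<\Psi<\pi/2-|\gamma|-\eta$,

$$W+4K(\eta+3\varepsilon)<2K|\sin\gamma|(\cos\gamma-\cos\Psi),\qquad L\varepsilon\le\frac{\cos^2(\Psi+|\gamma|+\eta)}{30}.\tag{25}$$

We first solve an auxiliary phase problem by the monotonicity methods used for phase chains [12,14]. Let $f(\psi)=\sin(\psi+\gamma)$ for $|\psi|\le\Psi$, continued linearly with slope 1 outside this interval. Then $f$ is an increasing bijection of the real line, and $f(-\gamma)=0$. For given numbers $\hat w_j$, consider

$$f(\psi_j)+f(-\psi_{j-1})=\frac{\hat w_j-\omega}K\quad(1\le j\le n),\qquad \psi_0=\gamma,\quad\psi_n=-\gamma .\tag{26}$$

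Here $\psi_j=\phi_{j+1}-\phi_j$. The boundary values represent the absent links at the two ends.

Solving forward from $\psi_0$ makes $\psi_n$ a continuous, strictly decreasing function of $\omega$ that takes all real values. Thus (26) has a unique solution, which depends continuously on $\hat w$.

Suppose that $\max_j\psi_j\ge\Psi$, and let the maximum be attained at index $j-1$. Then

$$(\hat w_j-\omega)/K\le f(\psi_{j-1})+f(-\psi_{j-1})=2\sin\gamma\cos\Psi .$$

At the first index $l$ with $\psi_l>\gamma$, on the other hand,

$$(\hat w_l-\omega)/K>f(\gamma)+f(-\gamma)=2\sin\gamma\cos\gamma .$$

The case $\min_j\psi_j\le-\Psi$ follows by reflecting the chain. Hence all $|\psi_j|<\Psi$ whenever the spread of $\hat w$ is below $2K\sin\gamma(\cos\gamma-\cos\Psi)$.

To restore the amplitudes, consider the box

$$|r_j^2-1|\le\tfrac94\varepsilon,\qquad |\hat w_j-w_j|\le2K(\eta+3\varepsilon).$$

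For each point of this box, take the phases from (26). By (25) they satisfy $|\psi_j|<\Psi$. Define new values of $r_j^2$ by the right side of (5a), and new values of $\hat w_j$ by

$$w_j+\sum_k\Big[K\sin(\phi_k-\phi_j+\gamma)-K_{jk}\frac{r_k}{r_j}\sin\theta_{jk}\Big].$$

Condition (25) forces $\eta<1/5$. By (8), each bracket therefore has modulus at most

$$K\eta+\tfrac52K(1+\eta)\varepsilon\le K(\eta+3\varepsilon).$$

This continuous map sends the box into itself, so it has a fixed point. The fixed point solves (5). It also satisfies (15) with $\alpha=\cos(\Psi+|\gamma|+\eta)$, so Result 4 applies.

**Result 5.** *Under (25), the chain has a stable full-power locked state, for every $n$ and every $N$. In particular, any spread $W<W_*$ is tolerated once $\eta$ and $L\varepsilon$ are below a positive constant that depends only on $\gamma$ and $W/K$.*

The second statement follows by taking $\Psi$ close to $\pi/2-|\gamma|$. As an explicit example, (25) holds for $\gamma=0.3$, $\Psi=0.85$, $\eta=0$, $L\le1.1$, $\varepsilon\le1/200$ and $W\le0.11K$. Since $K$ grows with $|N|$ at fixed $\varepsilon$, the tolerated spread can be arbitrarily large compared with the amplitude relaxation rates.

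It remains to show that $W_*$ cannot be increased. Set $K=1$, and choose any $0<\tau<\cos2\gamma$. We construct a chain with $\eta=0$ and $W<W_*+4\tau$ that has no stable locked state of any kind.

*Frequencies.* Take an integer $\ell\ge1/\tau$ and $n=3\ell+1$. Choose

$$w_j\in(W_*+3\tau,\,W_*+4\tau)\ \text{ for }j\le\ell,\qquad w_j\in(0,\tau)\ \text{ for }j>\ell .$$

Put $\Delta_j=w_j-\omega$ and $s_j^\pm=\sin(\psi_j\pm\gamma)$. With all amplitudes equal, (5b) becomes

$$s_j^+-s_{j-1}^-=\Delta_j,\qquad \psi_0=\gamma,\quad\psi_n=-\gamma .\tag{27}$$

Consider the vectors $w$ for which (27) has a solution with some $\cos\theta_{jk}=0$. They form a finite union of smooth images of $(n-1)$-dimensional manifolds, and we choose $w$ outside this null set. All $\cos\theta_{jk}$ are then bounded away from zero on the compact set of solutions of (27).

Call site $2\ell+1$ the root. For any other site $j$, let $j^*$ be its neighbour in the direction of the root. We claim that every solution of (27) has $\cos\theta_{jj^*}<0$ for some $j$.

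Suppose otherwise. We may then take $|\psi_j+\gamma|<\pi/2$ for $j\le2\ell$, and $|\psi_j-\gamma|<\pi/2$ for $j>2\ell$. We use the identities

$$s_j^+-s_j^-=2\sin\gamma\cos\psi_j,\qquad s_j^++s_j^-=2\cos\gamma\sin\psi_j .$$

1. If $\Delta_j\ge\sin2\gamma+\tau$ for all $j\le\ell$, induction from $\psi_0=\gamma$ gives $\psi_j\ge\gamma$ and $s_j^+\ge s_{j-1}^++\tau$. Then $s_\ell^+>1$, which is impossible. So some $\Delta_j$ with $j\le\ell$ is below $\sin2\gamma+\tau$. By the choice of frequencies, $\Delta_j<2\sin^2\gamma-\tau$ for all $j>\ell$.

2. If $j>\ell$ and $|\psi_j|\le\pi/2-\gamma$, it follows that $s_{j-1}^-=s_j^-+2\sin\gamma\cos\psi_j-\Delta_j>s_j^-+\tau$.

3. For $j>2\ell$ the only other possibility is $|\psi_j-\pi/2|<\gamma$, and then $j<n$. In this case $\Delta_j<\Delta_{j+1}+\tau\le1-s_j^-+\tau$. Hence $s_{j-1}^->s_j^++s_j^--1-\tau>\cos2\gamma-\tau>0$.

4. Descending from $j=n$ to $j=2\ell+1$, each step either raises $s^-$ by more than $\tau$ or makes it positive. Thus $s_{2\ell}^->0$.

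5. For $\ell<j\le2\ell$, the inequality $s_j^->0$ forces $\gamma<\psi_j<\pi/2-\gamma$. Item 2 therefore applies $\ell$ more times and gives $s_\ell^->1$.

This contradiction proves the claim.

*Relaxation rates.* For a solution of (27), define the matrix $\mathsf L$ by $(\mathsf Ly)_j=\sum_k\cos\theta_{jk}\,(y_j-y_k)$, and put

$$\Pi(\lambda)=\det\Big[\mathrm{diag}\Big(\frac{\lambda^2}{2\mu_j}+\lambda\Big)+\mathsf L\Big].\tag{28}$$

List the sites in the order $1,\dots,2\ell,\ n,n-1,\dots,2\ell+1$. For $l<n$, the principal minor of $\mathsf L$ on the first $l$ sites equals the product of $\cos\theta_{jj^*}$ over those sites. To see this, remove the sites in order: add column $j$ to column $j^*$ if the latter is present, and expand along row $j$. By the claim, one of these minors is negative.

Give the site in position $l$ of the list the rate $2\mu_j=T^{-2l}$, and put $\lambda_l=T^{-l-1/2}$. Let $T\to\infty$. At $\lambda=\lambda_l$, the added diagonal entries in (28) tend to zero on the first $l$ sites and to infinity on the rest. Dividing the remaining rows by these entries makes the determinant converge to the $l$th minor, uniformly over the solutions of (27).

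Fix $T$ large. For every solution, $\Pi$ is then negative at some $\lambda_l>0$. Since $\Pi(+\infty)=+\infty$, it has a positive root.

*Return to the full model.* Fix any $g_j>0$ and let $|N|\to\infty$. Adjust $\omega_j,\Omega_{jk},\beta_{jk}$ so that $w_j$, $K_{jk}=1$ and $\gamma_{jk}=\gamma$ stay fixed. Then $J_{jk}$ and $L\varepsilon$ are $O(1/|N|)$. Suppose that stable locked states exist along a sequence of such $N$.

Equation (3) gives $\mu_jr_j|r_j^2-1|\le\sum_kJ_{jk}r_k$. Hence the largest amplitude is $1+O(1/|N|)$, and every amplitude is either $1+O(1/|N|)$ or $O(1/|N|)$. We call these sites strong and weak. Equation (5b) at the site of largest amplitude shows that $\omega$ is bounded.

Linearize (3) in the rotating frame. Use the variables $(\nu_jx_j,y_j)$ at strong sites, and $|N|^{1/2}\delta z_j$ with its conjugate at weak sites. The rows of strong sites are bounded. The rows of weak sites have diagonal entries

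$$\mu_j\pm i(\nu_j\mu_j+\omega-w_j)+O(1/|N|),$$

and their other entries are $O(|N|^{-1/2})$. Their Gershgorin discs lie in the right half-plane and are disjoint from the discs of strong sites. A weak site would therefore produce an unstable eigenvalue, so all sites are strong.

Along a subsequence, the phases now converge to a solution of (27), and $\nu_jX_{jk}\to ie^{i\theta_{jk}}$. With $\hat x_j=\nu_jx_j$, system (6) converges to

$$\frac{d\hat x_j}{dt}=-2\mu_j\hat x_j+(\mathsf Ly)_j,\qquad \frac{dy_j}{dt}=-2\mu_j\hat x_j .$$

The eigenvalues of this system are the roots of $\Pi$, and one of them is positive. By continuity of eigenvalues, this contradicts stability.

**Result 6.** *Let $K>0$, $0<|\gamma|<\pi/4$ and $W_1>W_*$. There are chains with $K_{jk}=K$, $\gamma_{jk}=\gamma$, spread $W<W_1$ and arbitrarily small $L\varepsilon$ that have no stable locked state.*

Thus (24) is exactly the bandwidth that can be guaranteed at weak coupling for all lengths, relaxation rates and values of the nonisochronism. Since $W_*=K(\sin2|\gamma|+\cos2\gamma-1)$, its largest value is $(\sqrt2-1)K$, attained at $|\gamma|=\pi/8$. The phase $\gamma$ is set by the distance between contacts, so this gives a rule for choosing the spacing at a given $K$.

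## VI CONCLUSION

We have replaced the approximate locking region of [6] by an exact one, valid for all parameters of the pair. At strong nonisochronism, unequal relaxation rates leave only the fraction $\cos^2(\chi/2)$ of the Adler tongue stable at full power. Stable states with one suppressed oscillator can exist far outside that tongue.

For ensembles, stability on any tree follows from the local condition (15), even when the phases evolve much faster than the amplitudes relax. For chains of any length this yields the sharp bandwidth (24).

The results concern existence and local stability of locked states, and do not describe capture from arbitrary initial conditions. As in [6], the model omits noise, propagation delay and coupling beyond nearest neighbours. The chains in Result 6 have widely different relaxation rates. Whether equal rates allow a larger bandwidth remains open.
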